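\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\rO}{\mathrm O}
\newcommand{\rY}{\mathrm Y}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\bA}{\mathbf A}
\newcommand{\PA}{\mathrm{PA}_n}
\newcommand{\convp}{\stackrel{\mathbb P}{\longrightarrow}}

\title{Continuity of the Potts phase transition in\\ preferential attachment models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the ferromagnetic Potts and random-cluster models on a preferential attachment graph with out-degree $m\geq2$ have no first-order phase transition, for any $q>1$. The free energy converges to the Bethe prediction at all temperatures and non-negative fields, and the magnetization is continuous. When the degrees have finite variance, the spontaneous magnetization vanishes either with an essential singularity or as a power with a non-universal exponent. The first case includes the Ising model, and the second includes all large $q$. The proofs rest on the translation invariance of the local limit in the logarithm of the vertex ages.
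\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

\paragraph{The Potts model on sparse random graphs.}
Three basic questions can be asked about a ferromagnetic spin system on a locally tree-like graph:
\begin{enumerate}
\item \emph{Free energy.} Does it converge, and is the limit the Bethe prediction computed on the local limit?
\item \emph{Order of the transition.} Do the magnetization and the energy jump at the critical temperature?
\item \emph{Critical behavior.} If they do not, how fast does the magnetization vanish?
\end{enumerate}
For the Ising model, the first question was answered by Dembo and Montanari \cite{DM} and by Dembo, Montanari and Sun \cite{DMS}. For the Potts model with $q\geq3$ colors, the belief propagation equations can have several solutions even in a positive field, and the method of \cite{DMS} then gives only bounds. The Bethe prediction has been proved for regular graphs \cite{DMSS,BBC,CH}. For general degrees, see \cite{DMS,CH} for results in parts of the phase diagram.

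For $q>2$, the transition is of first order on the complete graph \cite{BGJ} and on random regular graphs \cite{DMSS,BBC}. The same is predicted for configuration models whose degrees are not too heavy-tailed \cite{DGM}. It is proved for annealed rank-1 graphs with Pareto weights of exponent $\tau\geq4$ \cite{GGHJM}.

\paragraph{Growing networks and the growth parameter $\nu$.}
Physicists expect growing networks to be different. For deterministic mean-field interactions that mimic a growing graph, Bauer, Coulomb and Dorogovtsev \cite{BCD} found that the Ising magnetization behaves like $\exp(-c/\sqrt{\beta-\beta_c})$. Khajeh, Dorogovtsev and Mendes \cite{KDM} predicted this infinite-order transition for the Potts model with \emph{any} number of colors.

For the preferential attachment model (PAM), the rigorous results concern percolation and the Ising model. Hazra, van der Hofstad and Ray \cite{HHR} showed that the percolation threshold is $1/\nu$, where $\nu$ is the spectral radius of the offspring operator of the local limit. Van der Hofstad and Ray \cite{HR} computed the Ising free energy and critical temperature. Infinite-order percolation transitions are known for related growing graphs \cite{Rio,EMO}; see \cite{JMM} for the critical window. To our knowledge, for the PAM all three questions were open when $q\geq3$, and the third was open also when $q=2$.

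In this article, we answer the three questions. The transition is continuous for every $q$, in agreement with \cite{KDM}. However, on the PAM it is \emph{not} always of infinite order.

\subsection{Model definition}

\paragraph{The graph.} Fix an integer $m\geq2$ and $\delta>-m$. The graph $\mathrm{PA}_2$ has two vertices joined by $m$ edges. To obtain $\mathrm{PA}_{n+1}$ from $\PA$, add the vertex $n+1$ and attach $m$ edges from it, one at a time. Each edge chooses its other endpoint in $[n]$ with probability proportional to the current degree plus $\delta$. We ignore orientations, and write $E_n$ for the edge set. The degrees have power-law exponent $\tau=3+\delta/m$. Put
\[
\alpha=m+\delta,\qquad \chi=\frac{m+\delta}{2m+\delta},\qquad \gamma=1-\chi,\qquad\text{so that}\qquad m\chi=\alpha\gamma .
\]

\paragraph{The spin system.} Fix a real $q>1$. For an inverse temperature $\beta\geq0$ and a field $B\geq0$, the random-cluster partition function is
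\begin{equation}\label{Z}
Z_n(\beta,B)=\sum_{A\subseteq E_n}(\e^\beta-1)^{|A|}\prod_{\mathcal C}\big(\e^{B|\mathcal C|}+q-1\big),
\end{equation}
where the product runs over the components of $([n],A)$. For integer $q$, this is the Potts partition function
\[
\sum_{\sigma\in[q]^n}\exp\Big(\beta\sum_{uv\in E_n}\mathbf 1_{\{\sigma_u=\sigma_v\}}+B\sum_{v\in[n]}\mathbf 1_{\{\sigma_v=1\}}\Big).
\]
The \emph{magnetization} $M_n(\beta,B)\in[0,1]$ is defined by
\begin{equation}\label{Mn}
\frac1n\,\partial_B\log Z_n=\frac{1+(q-1)M_n}{q}.
\end{equation}
For integer $q$, \eqref{Mn} is the expected proportion of vertices of color $1$. We often use the variables
\[
\theta=\frac{\e^\beta-1}{\e^\beta+q-1},\qquad b=\frac{\e^B-1}{\e^B+q-1}.
\]

\subsection{Main results}

\begin{theorem}[Absence of first-order transitions]\label{thm-main}
Fix $m\geq2$, $\delta>-m$ and $q>1$. There are a continuously differentiable function $\varphi$ and a continuous function $M$, both on $[0,\infty)^2$, such that, for all $\beta\geq0$,
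\[
\frac1n\log Z_n(\beta,B)\convp\varphi(\beta,B)\quad(B\geq0),\qquad\qquad M_n(\beta,B)\convp M(\beta,B)\quad(B>0).
\]
The limit $\varphi$ is the Bethe prediction, given in \eqref{phi} below.
\end{theorem}

The \emph{spontaneous magnetization} $M(\beta,0)=\lim_{B\searrow0}M(\beta,B)$ is non-decreasing in $\beta$. Let $\beta_c=\inf\{\beta\colon M(\beta,0)>0\}$, and let $\theta_c$ be the corresponding value of $\theta$. By Theorem \ref{thm-main}, $M(\beta_c,0)=0$ and there is no latent heat.

To locate $\theta_c$, define
\begin{equation}\label{cst}
c_{\rO\rO}=c_{\rY\rY}=m\chi,\qquad c_{\rO\rY}=(\alpha+1)\gamma,\qquad c_{\rY\rO}=(m-1)\chi,\qquad c_\star=\sqrt{c_{\rO\rY}c_{\rY\rO}} .
\end{equation}
For $\delta>0$, the growth parameter of \cite{HHR,HZ} is
\[
\nu=\frac{c_{\rO\rO}+c_\star}{\chi-1/2}=2\,\frac{m(m+\delta)+\sqrt{m(m-1)(m+\delta)(m+1+\delta)}}{\delta}.
\]

\begin{theorem}[Location of the critical point]\label{thm-loc}
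Fix $m\geq2$ and $q>1$. If $\delta\leq0$, then $\theta_c=0$. If $\delta>0$, then
\begin{equation}\label{bounds}
\frac1{q\nu}\leq\theta_c\leq\min\Big\{\frac1\nu,\ \frac{q^{1/m}-1}{q-1}\Big\}.
\end{equation}
Moreover, $\theta_c=1/\nu$ when $q\leq2$ and $\delta>0$. For every $q$, there is a $\delta_0=\delta_0(m,q)>0$ such that $\theta_c=1/\nu$ when $0<\delta\leq\delta_0$.
\end{theorem}

The critical behavior depends on whether $\theta_c=1/\nu$. Let
\[
a(\theta)=\chi-\tfrac12-\theta c_{\rO\rO},\qquad \Delta(\theta)=a(\theta)^2-\theta^2c_\star^2 .
\]
For $\delta>0$,
\begin{equation}\label{factor}
a(\theta)-\theta c_\star=(\chi-\tfrac12)(1-\theta\nu),
\end{equation}
so $\Delta(\theta)>0$ for $\theta<1/\nu$ and $\Delta(1/\nu)=0$.

\begin{theorem}[Critical behavior]\label{thm-crit}
Fix $m\geq2$, $\delta>0$ and $q>1$, and let $\varepsilon=\theta-\theta_c\searrow0$.
\begin{enumerate}
\item[(a)] If $\theta_c<1/\nu$, then
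\[
M(\beta,0)\asymp\varepsilon^{\kappa},\qquad\text{where}\qquad \kappa=\frac12+\frac1{4\sqrt{\Delta(\theta_c)}}.
\]
\item[(b)] If $\theta_c=1/\nu$, then, for some $c>0$,
\[
c\,\e^{-A_\star/\sqrt\varepsilon}\leq M(\beta,0)\leq\e^{-c/\sqrt\varepsilon},\qquad\text{where}\qquad A_\star=\frac{\pi}{2\sqrt{(2\chi-1)c_\star}} .
\]
If $q\leq2$, and in particular for the Ising model, then $M(\beta,0)\asymp\e^{-A_\star/\sqrt\varepsilon}$.
\end{enumerate}
\end{theorem}

By \eqref{bounds}, case (a) occurs whenever $q-1>\nu(q^{1/m}-1)$. For $m=2$, this reads $q>(\nu-1)^2$.

\subsection{Discussion}

\paragraph{Translation invariance.}
Our starting point is the idea with which van der Hofstad and Zhu \cite[Section 4]{HZ} determined typical distances in the PAM. They use a change of variables from \cite[Section 16.1]{BJR}: in the logarithm of the age, the offspring operator becomes a convolution. A restriction on the ages is then a barrier for a translation-invariant walk, and a long but finite window already has growth rate close to $\nu$.

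We apply this translation invariance to the \emph{nonlinear} belief propagation recursion, in three ways.
\begin{itemize}
\item[$\rhd$] \emph{An infinitesimal translation} shows that the Bethe free energy of every solution equals a boundary term, namely the gain from adding the youngest vertex. This term is strictly increasing in the solution. A jump in the magnetization would thus force a jump in the free energy, which is impossible.
\item[$\rhd$] \emph{Finite translations} allow us to compare the smallest solution with the largest, and to show that they agree when $B>0$. This replaces the concavity arguments that are used for the Ising model and fail for $q>2$.
\item[$\rhd$] \emph{The convolution structure} turns the equation for the mean messages into a planar differential equation. The length of the window on which it is almost linear determines the critical behavior.
\end{itemize}

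\paragraph{Related ideas.}
Comparing a solution with its translates is the sliding method of Berestycki and Nirenberg \cite{BN}. Varying a Bethe-type potential along a shift is used to prove threshold saturation for spatially coupled codes \cite{KRU,KYMP}. Here the time of arrival plays the role of the coupled direction. Lemma \ref{lem-var}(a) adapts an argument of Koehler \cite{Koe} for the Ising model on a finite graph. The two cases in Theorem \ref{thm-crit} are analogues of pushed and pulled fronts \cite{Saa}.

\paragraph{Open problems.}
We have no closed formula for $\theta_c$ in case (a). We also do not know whether, for given $m$ and $\delta$, the two cases are separated by a single value of $q$.

\paragraph{Organization.}
In Section \ref{sec-overview}, we reduce Theorem \ref{thm-main} to three propositions, which are proved in Sections \ref{sec-boundary} and \ref{sec-sliding}. Theorems \ref{thm-loc} and \ref{thm-crit} are proved in Sections \ref{sec-loc} and \ref{sec-crit}.

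\paragraph{Asymptotic notation.}
The letters $c,C$ denote positive constants that depend only on $m,\delta,q$ and may change from line to line. We write $f\asymp g$ when $cg\leq f\leq Cg$.

\section{Proof overview}\label{sec-overview}

We describe the local limit in Section \ref{sec-tree} and the recursion on it in Section \ref{sec-bp}. In Section \ref{sec-bethe} we state the three propositions, and in Section \ref{sec-proof} we deduce Theorem \ref{thm-main}.

\subsection{The P\'olya point tree in logarithmic coordinates}\label{sec-tree}

We give vertex $v$ the \emph{position} $\log(n/v)$, so the youngest vertices are near $0$. In these coordinates, the P\'olya point tree is the following branching process. Each node has a type $(x,s)$, with position $x\geq0$ and label $s\in\{\varnothing,\rO,\rY\}$. The root has label $\varnothing$ and an exponential position with mean $1$. A node of type $(x,s)$ has two independent families of children:
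\begin{itemize}
\item[$\rhd$] $m_s$ older children, with label $\rO$, at i.i.d.\ positions with density $\chi\e^{-\chi(z-x)}$ on $z>x$;
\item[$\rhd$] younger children, with label $\rY$, at the points of a Poisson process on $[0,x]$ with intensity $\Gamma\gamma\e^{\gamma(x-z)}\dd z$, where $\Gamma$ is a gamma variable with shape $\alpha_s$ and rate $1$.
\end{itemize}
Here
\[
(m_\varnothing,\alpha_\varnothing)=(m,\alpha),\qquad(m_\rO,\alpha_\rO)=(m,\alpha+1),\qquad(m_\rY,\alpha_\rY)=(m-1,\alpha).
\]
The root has mean degree $2m$. Apart from $|E_n|/n\to m$, we use only the following fact about the graph. Our results therefore hold for every variant of the PAM that has these two properties.

\begin{theorem}[Local convergence \cite{BBCS}, {\cite[Theorem 1.5]{GHHR}}, {\cite[Chapter 5]{Hof}}]\label{thm-local}
For every $r\geq1$ and every bounded function of rooted graphs, its average over the $r$-neighborhoods of the vertices of $\PA$ converges in probability to its expectation on the $r$-neighborhood of the root of the P\'olya point tree.
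\end{theorem}

\subsection{Belief propagation and profiles}\label{sec-bp}

For $y,y'\in[0,1]$, let
\[
y\oplus y'=\frac{y+y'+(q-2)yy'}{1+(q-1)yy'},\qquad h(y)=\log\frac{1+(q-1)y}{1-y}.
\]
Then $h\colon[0,1]\to[0,\infty]$ is an increasing bijection with $h(b)=B$, $h(\theta)=\beta$ and $h(y\oplus y')=h(y)+h(y')$. Hence $\oplus$ is commutative, associative, continuous and non-decreasing, with neutral element $0$. A node whose children $i$ send \emph{messages} $y_i$ has \emph{output}
\begin{equation}\label{bp}
y=b\oplus\bigoplus_i\theta y_i .
\end{equation}

A \emph{profile} is a measurable family $\mu=(\mu_{x,s})_{x\geq0,\,s\in\{\rO,\rY\}}$ of probability measures on $[0,1]$. We write $\mu\preceq\mu'$ for stochastic domination at every $(x,s)$. Convergence of profiles means weak convergence at every $(x,s)$.

Given $\mu$, generate the children of a node, and let each child $i$ independently send a message with law $\mu_i:=\mu_{\text{type of }i}$. Let $(\cR\mu)_{x,s}$ be the law of the output when the node has type $(x,s)$. When the node is the root, we write $\E_\mu$ for the expectation and $\cM(\mu)$ for the mean output.

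Both $\cR$ and $\cM$ are non-decreasing and continuous in $(\mu,\theta,B)$, since a node has finitely many children. Let $\mathbf0$ and $\mathbf1$ be the profiles that are identically $\delta_0$ and $\delta_1$. The monotone limits
\[
\mu^-=\lim_{k\to\infty}\cR^k\mathbf0,\qquad\mu^+=\lim_{k\to\infty}\cR^k\mathbf1
\]
are the smallest and the largest fixed point of $\cR$. They correspond to free and wired boundary conditions.

\subsection{The Bethe functional}\label{sec-bethe}

Define the vertex and edge functions
\begin{align*}
F(y_1,\ldots,y_d)&=\log\Big[\e^B\prod_{i=1}^d\big(1+(q-1)\theta y_i\big)+(q-1)\prod_{i=1}^d(1-\theta y_i)\Big],\\
K(y,y')&=\log\big(1+(q-1)\theta yy'\big)\in[0,\log q].
\end{align*}
Write the expression in square brackets as $P+(q-1)P'$. Then the output \eqref{bp} is $y=(P-P')/(P+(q-1)P')$. Let $y_{\setminus i}$ denote the output computed without child $i$. It follows that, for every $i$,
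\begin{equation}\label{add}
F\big((y_j)_j\big)=F\big((y_j)_{j\neq i}\big)+K(y_{\setminus i},y_i),
\end{equation}
and that
\begin{equation}\label{partials}
\partial_BF=\frac{1+(q-1)y}{q},\qquad\partial_\theta F=\sum_i\dot K(y_{\setminus i},y_i),\qquad\text{where }\ \dot K(y,y')=\frac{(q-1)yy'}{1+(q-1)\theta yy'} .
\end{equation}

For a bounded symmetric function $k$ on $[0,1]^2$ and signed measures $\rho,\rho'$, write $k(\rho,\rho')=\iint k\dd\rho\dd\rho'$. For profiles or differences of profiles $\xi,\xi'$, let
\[
\langle\xi,\xi'\rangle_k=\iint_{0\leq x<z}m\chi\,\e^{-\gamma x-\chi z}\big[k(\xi_{x,\rY},\xi'_{z,\rO})+k(\xi'_{x,\rY},\xi_{z,\rO})\big]\dd x\dd z .
\]
The weight in this integral is the density of edges between positions $x$ and $z$, and has total mass $m$. We omit the subscript when $k=K$. The \emph{Bethe functional} is
\[
\Phi(\mu)=\E_\mu\big[F((y_i)_i)\big]-\tfrac12\langle\mu,\mu\rangle .
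\]
By \eqref{add}, $F$ grows at most linearly in the degree. Hence $\Phi$ is continuous in $(\mu,\theta,B)$ by dominated convergence. We also define the \emph{boundary functional}
\[
\Psi(\mu)=\E\big[F(y_1,\ldots,y_m)\big],\qquad y_1,\ldots,y_m\ \text{i.i.d.\ with law }\int_0^\infty\chi\e^{-\chi z}\mu_{z,\rO}\dd z .
\]
This is the vertex term of a root at position $0$.

\begin{proposition}[The Bethe functional is a boundary term]\label{prop-boundary}
Every fixed point $\mu$ of $\cR$ satisfies $\Phi(\mu)=\Psi(\mu)$. If $\theta>0$ and $\mu\preceq\mu'$ are distinct fixed points, then $\Phi(\mu)<\Phi(\mu')$.
\end{proposition}

\begin{proposition}[Uniqueness in a positive field]\label{prop-unique}
If $B>0$, then $\mu^-=\mu^+$.
\end{proposition}

\begin{proposition}[Continuity of the wired solution]\label{prop-cont}
The profile $\mu^+$ is continuous in $(\theta,B)\in[0,1)\times[0,\infty)$. The function $\psi(\theta,B)=\Phi(\mu^+)$ is continuously differentiable on this set, with
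\begin{equation}\label{deriv}
\partial_B\psi=\frac{1+(q-1)\cM(\mu^+)}{q},\qquad\partial_\theta\psi=\tfrac12\langle\mu^+,\mu^+\rangle_{\dot K}.
\end{equation}
\end{proposition}

\subsection{Proof of Theorem \ref{thm-main} subject to Propositions \ref{prop-boundary}--\ref{prop-cont}}\label{sec-proof}

Define
\begin{equation}\label{phi}
\varphi(\beta,B)=\Phi(\mu^+)-m\log(1-\theta)=\Psi(\mu^+)-m\log(1-\theta),\qquad M(\beta,B)=\cM(\mu^+).
\end{equation}
These functions have the stated regularity by Proposition \ref{prop-cont}. It remains to prove convergence.

\paragraph{The magnetization.}
Join each vertex to a ghost vertex $\mathfrak g$ by an edge of weight $\e^B-1$, and give the other edges weight $\e^\beta-1$. In the random-cluster measure on this graph, a set of open edges has probability proportional to the product of their weights times $q^{\#\text{components}}$. Summing over the ghost edges gives the terms of \eqref{Z}, and a component $\mathcal C$ is joined to $\mathfrak g$ with conditional probability $(\e^{B|\mathcal C|}-1)/(\e^{B|\mathcal C|}+q-1)$. So by \eqref{Mn}, $M_n$ is the average over $v$ of the probability that $v$ is connected to $\mathfrak g$.

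Suppose that the $r$-neighborhood of $v$ is a tree. Keep its edges and the ghost edges at its vertices of depth less than $r$. Since $q\geq1$, the probability that $v$ is connected to $\mathfrak g$ lies between its conditional values given that all other edges are closed, and given that they are all open \cite[Chapters 3 and 4]{Gri}.

These two values follow from the series and parallel laws. The ends of a single edge of weight $w$ are connected with probability $w/(w+q)$, which is $\theta$ for a graph edge and $b$ for a ghost edge. Connection probabilities $y,y'$ of two networks multiply in series. In parallel, a configuration in which both networks connect gains a relative factor $q$, which gives $y\oplus y'$. The two values are thus computed by \eqref{bp}, starting from the messages $0$, respectively $1$, at depth $r$.

By Theorem \ref{thm-local}, $M_n$ lies between two random variables that converge in probability to $\cM(\cR^{r-1}\mathbf0)$ and $\cM(\cR^{r-1}\mathbf1)$. For $B>0$, both limits tend to $M(\beta,B)$ as $r\to\infty$, by Proposition \ref{prop-unique}.

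\paragraph{The free energy.}
Let $0\leq B<B'$. By \eqref{Mn}, \eqref{deriv} and bounded convergence,
\[
\tfrac1n\log Z_n(\beta,B')-\tfrac1n\log Z_n(\beta,B)\convp\varphi(\beta,B')-\varphi(\beta,B).
\]
By \eqref{Z},
\[
0\leq\tfrac1n\log Z_n(\beta,B')-B'-\beta|E_n|/n\leq\log\big(1+(q-1)\e^{-B'}\big).
\]
Finally, all messages under $\mu^+$ are at least $b$, which tends to $1$ as the field tends to infinity. The second formula for $\varphi$ in \eqref{phi} therefore gives $\varphi(\beta,B')-B'\to mh(\theta)=m\beta$. Letting $B'\to\infty$ completes the proof. \qed

\section{The Bethe functional as a boundary term}\label{sec-boundary}

In this section, we first study translations and variations of profiles, and then prove Proposition \ref{prop-boundary}.

\subsection{Translations}

For $L\geq0$, let $(S_L\mu)_{x,s}=\mu_{x+L,s}$. For a difference of profiles $\xi$, let $\|\xi\|=\sup_{x,s,t}|\xi_{x,s}((t,1])|$.

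\begin{lemma}[Translating a profile]\label{lem-shift}
\begin{enumerate}
\item[(a)] $\cR S_L\mu\preceq S_L\cR\mu$ for every profile $\mu$. Consequently, $\mu^\pm\preceq S_L\mu^\pm$.
\item[(b)] If $\mu$ is a fixed point, then $\mu_{x,s}$ and $\mu_{x+L,s}$ are at total variation distance at most $(2m+1)L$. In particular, $\|S_L\mu-\mu\|\leq(2m+1)L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The children of a node at $x+L$ that lie in $[L,\infty)$ are distributed as the children of a node at $x$, translated by $L$. The remaining children can only increase the output. Iterating gives $\cR^kS_L\mu\preceq S_L\cR^k\mu$, and we apply this to $\mathbf0$ and $\mathbf1$.

(b) Since $\mu=\cR\mu$, it suffices to compare the two offspring laws, now without translating. The position of an older child of a node at $x$ exceeds $x+L$ with probability $\e^{-\chi L}$. Given this event, it has the law of the position of an older child of a node at $x+L$.

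A node at $x+L$ has no younger child in $(x,x+L]$ with probability $\E[\exp(-\Gamma(\e^{\gamma L}-1))]=\e^{-\alpha_s\gamma L}$. Given this event, $\Gamma\e^{\gamma L}$ is gamma with shape $\alpha_s$ and rate $1$. The younger children are then distributed as those of a node at $x$. The distance is thus at most $(m\chi+(\alpha+1)\gamma)L\leq(2m+1)L$.
\end{proof}

\subsection{First variation}

For bounded symmetric $k$, and $\xi$ a profile or a difference of profiles, we claim that
\begin{equation}\label{palm}
\E_\mu\Big[\sum_i\int k(y_{\setminus i},y')\,\xi_i(\mathrm dy')\Big]=\langle\cR\mu,\xi\rangle_k .
\end{equation}
Indeed, a root at $x$ with an older child at $z$ occurs with density $\e^{-x}m\chi\e^{-\chi(z-x)}$. Its other children are distributed as those of a node of type $(x,\rY)$. A root at $z$ with a younger child at $x$ occurs with density $\e^{-z}\alpha\gamma\e^{\gamma(z-x)}$. By the Mecke formula \cite[Chapter 4]{LP}, its other children are distributed as those of a root at $z$ with $\Gamma$ size-biased. Size-biasing raises the shape to $\alpha+1$, so this is the offspring law of type $(z,\rO)$. Both densities equal $m\chi\e^{-\gamma x-\chi z}$, which proves \eqref{palm}.

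We call $\mu$ a \emph{supersolution} if $\cR\mu\preceq\mu$, and a \emph{subsolution} if $\mu\preceq\cR\mu$. In both cases $\cR^k\mu$ converges monotonically to a fixed point, which we denote by $\cR^\infty\mu$.

\begin{lemma}[Variation of the Bethe functional]\label{lem-var}
\begin{enumerate}
\item[(a)] If $\mu$ is a supersolution or a subsolution, then $\Phi(\mu)\leq\Phi(\cR^\infty\mu)$.
\item[(b)] If $\mu\preceq\mu'$ are fixed points, then $|\Phi(\mu')-\Phi(\mu)|\leq2m(\log q)\|\mu'-\mu\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For two profiles, let $\mu^t=(1-t)\mu+t\mu'$. Given the types of the children of the root, the expectation of $F$ is multilinear in the laws of their messages. We differentiate it using \eqref{add}. The derivative is at most $\log q$ times the degree in absolute value, so we may average over the types. By \eqref{palm},
\begin{equation}\label{firstvar}
\frac{\mathrm d}{\mathrm dt}\Phi(\mu^t)=\langle\cR\mu^t-\mu^t,\ \mu'-\mu\rangle .
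\end{equation}
The function $K$ vanishes when one of its arguments is $0$. Hence
\[
K(\rho,\rho')=\int_0^1\!\!\int_0^1\frac{(q-1)\theta}{(1+(q-1)\theta yy')^2}\,\rho((y,1])\,\rho'((y',1])\dd y\dd y' .
\]
It follows that $|\langle\xi,\xi'\rangle|\leq2m(\log q)\|\xi\|\|\xi'\|$. It also follows that $\langle\xi,\xi'\rangle\geq0$ when the tails of $\xi$ and $\xi'$ are all non-negative, or all non-positive.

For (a), let $\mu$ be a supersolution and take $\mu'=\cR\mu\preceq\mu$. Then $\cR\mu^t\preceq\cR\mu\preceq\mu^t$, so \eqref{firstvar} is non-negative and $\Phi(\mu)\leq\Phi(\cR\mu)$. Iterate and use the continuity of $\Phi$. For a subsolution all orders are reversed, and \eqref{firstvar} is again non-negative.

For (b), both $\mu^t$ and $\cR\mu^t$ lie between $\mu$ and $\mu'$. Hence $\|\cR\mu^t-\mu^t\|\leq\|\mu'-\mu\|$, and we integrate \eqref{firstvar}.
\end{proof}

\subsection{Proof of Proposition \ref{prop-boundary}: Differentiating in the position}

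Let $\mu$ be a fixed point, and let $v(x)$ be the expectation of $F$ for a root at position $x$. Its $m$ older children send i.i.d.\ messages with law $P_x$. Given $\Gamma$, the messages of its younger children form a Poisson process with intensity measure $\Gamma\Lambda_x$. Here
\[
P_x=\int_x^\infty\chi\e^{-\chi(z-x)}\mu_{z,\rO}\dd z,\qquad\Lambda_x=\int_0^x\gamma\e^{\gamma(x-z)}\mu_{z,\rY}\dd z .
\]
By Lemma \ref{lem-shift}(b), both are continuously differentiable in total variation, with
\[
P_x'=\chi(P_x-\mu_{x,\rO}),\qquad\Lambda_x'=\gamma(\Lambda_x+\mu_{x,\rY}).
\]

We differentiate $v$ through $P_x$ and through $\Lambda_x$. When one older child is removed, the output has law $(\cR\mu)_{x,\rY}=\mu_{x,\rY}$. Since $P_x'$ has total mass $0$, \eqref{add} shows that the first contribution is $mK(\mu_{x,\rY},P_x')$.

The derivative of a Poisson expectation is the expected effect of adding one point, integrated against the derivative of the intensity \cite[Chapter 19]{LP}. Here that effect is the bounded term $K$ in \eqref{add}, and the derivative of the intensity is $\Gamma\Lambda_x'$. The factor $\Gamma$ has mean $\alpha$ and changes the shape to $\alpha+1$. The output then has law $(\cR\mu)_{x,\rO}=\mu_{x,\rO}$, so the second contribution is $\alpha K(\mu_{x,\rO},\Lambda_x')$.

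Since $K$ is symmetric and $m\chi=\alpha\gamma$, the two terms containing $K(\mu_{x,\rY},\mu_{x,\rO})$ cancel. We obtain
\begin{equation}\label{vprime}
v'(x)=\chi\cdot mK(\mu_{x,\rY},P_x)+\gamma\cdot\alpha K(\mu_{x,\rO},\Lambda_x).
\end{equation}
Counting each edge at its younger end, or at its older end, gives
\[
\int_0^\infty\e^{-x}\,mK(\mu_{x,\rY},P_x)\dd x=\int_0^\infty\e^{-x}\,\alpha K(\mu_{x,\rO},\Lambda_x)\dd x=\tfrac12\langle\mu,\mu\rangle .
\]
As $\chi+\gamma=1$, \eqref{vprime} yields $\int_0^\infty\e^{-x}v'(x)\dd x=\frac12\langle\mu,\mu\rangle$. Since $v(x)=O(\e^{\gamma x})$, integration by parts gives
\[
\Phi(\mu)=\int_0^\infty\e^{-x}v(x)\dd x-\tfrac12\langle\mu,\mu\rangle=v(0)=\Psi(\mu).
\]

Now let $\theta>0$, and let $\mu\preceq\tilde\mu$ be fixed points. Take i.i.d.\ pairs $y_j\leq\tilde y_j$, $j\in[m]$, with marginal laws $P_0$ and $\tilde P_0$. By \eqref{add}, $F$ is non-decreasing in each argument, and strictly increasing in it if another argument is positive. If $P_0\neq\tilde P_0$, then with positive probability $y_j<\tilde y_j$ for all $j$. On this event, since $m\geq2$,
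\[
F(\tilde y_1,\ldots,\tilde y_m)>F(y_1,\tilde y_2,\ldots,\tilde y_m)\geq F(y_1,\ldots,y_m).
\]
Hence $\Psi(\mu)<\Psi(\tilde\mu)$.

Suppose instead that $P_0=\tilde P_0$. Then $\mu_{z,\rO}=\tilde\mu_{z,\rO}$ for almost every $z$. By \eqref{bp},
\[
\int h\dd\mu_{z,\rO}=B+\int h(\theta y)\,\big(mP_z+(\alpha+1)\Lambda_z\big)(\mathrm dy),
\]
and similarly for $\tilde\mu$. The function $y\mapsto h(\theta y)$ is bounded and strictly increasing. So $\mu_{x,\rY}=\tilde\mu_{x,\rY}$ for almost every $x$, and $\mu=\tilde\mu$ by Lemma \ref{lem-shift}(b). \qed

\section{Uniqueness and continuity of the fixed point}\label{sec-sliding}

\subsection{Proof of Proposition \ref{prop-unique}: Sliding the free solution}

If $\theta=0$, every output equals $b$. So let $\theta>0$ and $B>0$. By Proposition \ref{prop-boundary}, it suffices to show that $\Phi(\mu^-)\geq\Phi(\mu^+)$.

By Lemma \ref{lem-shift}(a), $S_L\mu^-$ is a supersolution that is non-decreasing in $L$. Define the fixed points
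\[
\sigma^L=\cR^\infty S_L\mu^-,\qquad L\geq0,
\]
so that $\sigma^0=\mu^-$. Letting $k\to\infty$ in $\cR^kS_tS_L\mu^-\preceq S_t\cR^kS_L\mu^-$ gives
\[
\sigma^L\preceq\sigma^{L+t}\preceq S_t\sigma^L\qquad(t\geq0).
\]
Hence $\|\sigma^{L+t}-\sigma^L\|\leq(2m+1)t$ by Lemma \ref{lem-shift}(b). By Lemma \ref{lem-var}(b), $|\Phi(\sigma^{L+t})-\Phi(\sigma^L)|\leq Ct^2$ for all $L,t\geq0$. A function with such increments is constant, so
\begin{equation}\label{const}
\Phi(\sigma^L)=\Phi(\mu^-)\qquad\text{for all }L\geq0 .
\end{equation}

Let $\rho^L$ be the profile whose tails are the minima of the tails of $\mu^+$ and $S_L\mu^-$. Since $\cR\rho^L$ is dominated by both of these profiles, $\rho^L$ is a supersolution. Moreover $\sigma^L\preceq\rho^L\preceq S_L\mu^-$, and therefore $\cR^\infty\rho^L=\sigma^L$. By Lemma \ref{lem-var}(a) and \eqref{const},
\[
\Phi(\rho^L)\leq\Phi(\mu^-).
\]

We now use that $B>0$. Every message under $\mu^-$ is at least $b$, so a node with $d$ children has an output $y$ with $h(y)\geq d\,h(\theta b)$. The number of children of a node at $x+L$ tends to infinity in probability as $L\to\infty$. Thus $S_L\mu^-\to\mathbf1$ and $\rho^L\to\mu^+$. The continuity of $\Phi$ gives $\Phi(\mu^+)\leq\Phi(\mu^-)$. \qed

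\subsection{Proof of Proposition \ref{prop-cont}: The free energy as an order parameter}

We indicate the parameter $p=(\theta,B)$ by a subscript. The profile $\mu_p^+$ is non-decreasing in both coordinates of $p$. If $p_k\to p$ monotonically, then $\mu^+_{p_k}$ converges to a fixed point of $\cR_p$. For $p_k\searrow p$, this fixed point dominates $\mu^+_p$, and so equals it. For $p_k\nearrow p$ and $B>0$, it equals $\mu^+_p$ by Proposition \ref{prop-unique}. By monotonicity, $\mu_p^+$ is thus continuous on $\{B>0\}$.

Let $p\leq p'$ both have a positive field. Then $\mu^+_{p'}$ is a supersolution for $\cR_p$, and $\mu^+_p$ is a subsolution for $\cR_{p'}$. By Lemma \ref{lem-var}(a) and Proposition \ref{prop-unique},
\[
\Phi_{p'}(\mu_p^+)-\Phi_p(\mu^+_p)\leq\psi(p')-\psi(p)\leq\Phi_{p'}(\mu^+_{p'})-\Phi_p(\mu^+_{p'}).
\]
For a fixed profile $\mu$, \eqref{partials} and \eqref{palm} give
\[
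\partial_B\Phi_p(\mu)=\frac{1+(q-1)\cM_p(\mu)}q,\qquad\partial_\theta\Phi_p(\mu)=\langle\cR_p\mu,\mu\rangle_{\dot K}-\tfrac12\langle\mu,\mu\rangle_{\dot K}.
\]
Both are continuous in $(p,\mu)$. This proves \eqref{deriv} for $B>0$.

In particular, $0\leq\partial_\theta\psi\leq m(q-1)$ for $B>0$. Letting $B\searrow0$ shows that $\psi(\cdot,0)$ is Lipschitz. Now let $\theta_k\nearrow\theta>0$, and let $\mu$ be the limit of $\mu^+_{(\theta_k,0)}$. At the parameter $(\theta,0)$, the profile $\mu$ is a fixed point with $\mu\preceq\mu^+$, and
\[
\Phi(\mu)=\lim_{k\to\infty}\psi(\theta_k,0)=\psi(\theta,0)=\Phi(\mu^+).
\]
By Proposition \ref{prop-boundary}, $\mu=\mu^+$. Together with continuity from above and monotonicity, this shows that $\mu^+_p$ is continuous at every point with $B=0$. The right-hand sides in \eqref{deriv} are then continuous everywhere, and the integrated forms of \eqref{deriv} extend to $B=0$. \qed

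\section{The offspring operator and the critical point}\label{sec-loc}

In this section, we derive a differential equation for the mean messages, and use it to prove Theorem \ref{thm-loc}. Throughout, $\theta>0$.

\subsection{A differential equation for the mean messages}

Let $u_s(x)$ be the mean of $\mu^+_{x,s}$. By Lemma \ref{lem-shift}, it is continuous and non-decreasing. Put
\[
U(x)=\int_x^\infty\e^{-\chi(z-x)}u_\rO(z)\dd z,\qquad W(x)=\int_0^x\e^{\gamma(x-z)}u_\rY(z)\dd z,\qquad V=U+W,
\]
and $U_0=U(0)$. These functions are non-decreasing, with $U\leq1/\chi$, $W(x)\leq\e^{\gamma x}/\gamma$ and
\begin{equation}\label{ode0}
U'=\chi U-u_\rO,\qquad W'=\gamma W+u_\rY,\qquad W(0)=0 .
\end{equation}
The expected sum of the messages received by a node with label $s$ is
\[
T_s=c_{s\rO}U+c_{s\rY}W\asymp V,
\]
with $c_{st}$ as in \eqref{cst}. This is the offspring operator of \cite{HHR,HZ}, applied to $u$.

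Every node has an older child, whose message has mean $\chi U$. So its mean output is at least $\theta\chi U$. The offspring for label $\rO$ dominates that for the other labels, so the mean output is at most $u_\rO$. In particular,
\begin{equation}\label{MU}
\theta\chi U\leq u_\rY\leq u_\rO,\qquad\theta\chi U_0\leq M\leq U_0 .
\end{equation}
Hence $M=0$ if and only if $\mu^+=\mathbf0$.

\begin{lemma}[Linearization]\label{lem-lin}
Let $N_s=u_s-\theta T_s$. For all $B\geq0$, we have $N_s\geq-C\theta^2V^2$. For $B=0$, we have $|N_s|\leq C\theta^2V^2$ and $u_s\leq q\theta T_s$, and also $N_s\leq0$ if $q\leq2$. The constant $C$ can be chosen uniformly in $\delta\in(0,1]$.
\end{lemma}

\begin{proof}
We have $y\leq1-\e^{-h(y)}\leq qy$, and $t\mapsto1-\e^{-t}$ is subadditive. Hence $\bigoplus_iz_i\leq q\sum_iz_i$ for $z_i\in[0,1]$. Next,
\[
y\oplus y'-y-y'=yy'\,\frac{q-2-(q-1)(y+y')}{1+(q-1)yy'} .
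\]
This is at most $qyy'$ in absolute value, and it is non-positive when $q\leq2$. By induction,
\[
\Big|\bigoplus_iz_i-\sum_iz_i\Big|\leq q^2\sum_{i<j}z_iz_j .
\]
Take $z_i=\theta y_i$. By independence and the formula for Poisson factorial moments,
\[
\E\Big[\sum_{i\neq j}y_iy_j\Big]\leq\E\big[(m\chi U+\Gamma\gamma W)^2\big]\leq CV^2 .
\]
This proves the claims for $B=0$. For $B>0$, dropping $b$ from \eqref{bp} only decreases the output.
\end{proof}

With $X=(U,W)^{\mathsf T}$ and $N=(-N_\rO,N_\rY)^{\mathsf T}$, equation \eqref{ode0} becomes
\begin{equation}\label{ode}
X'=(\tfrac12I+\bA_\theta)X+N,\qquad\bA_\theta=\begin{pmatrix}a(\theta)&-\theta c_{\rO\rY}\\ \theta c_{\rY\rO}&-a(\theta)\end{pmatrix},\qquad\bA_\theta^2=\Delta(\theta)I .
\end{equation}
For the linear equation, with $N=0$ and started from $(U_0,0)$, the first coordinate is $U_0\e^{x/2}g_\theta(x)$, where
\begin{equation}\label{g}
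g_\theta(x)=\cosh(\sqrt\Delta\,x)+a\,\frac{\sinh(\sqrt\Delta\,x)}{\sqrt\Delta}.
\end{equation}
This equals $1+ax$ when $\Delta=0$, and $\cos(\omega x)+a\sin(\omega x)/\omega$ when $\Delta=-\omega^2<0$.

The next lemma is our form of the truncation principle of \cite[Section 4]{HZ}. Part (a) says that supercritical growth is already seen in a finite window.

\begin{lemma}[Comparison on a window]\label{lem-window}
Suppose that $U_0>0$, and let $\vartheta>0$.
\begin{enumerate}
\item[(a)] Suppose that $\delta\leq0$, or that $\delta>0$ and $\vartheta>1/\nu$. Then there is an $\ell=\ell(\vartheta,m,\delta)<\infty$ such that the two inequalities $u_s\geq\vartheta T_s$, $s\in\{\rO,\rY\}$, cannot both hold on all of $[0,\ell]$.
\item[(b)] If $u_s\leq\vartheta T_s$ on $[0,\infty)$ for both $s$, then $U(x)\geq U_0\e^{x/2}g_\vartheta(x)$ up to the first positive zero of $g_\vartheta$.
\end{enumerate}
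\end{lemma}

\begin{proof}
The ratio $R=W/U$ is finite and non-negative. By \eqref{ode0},
\[
R'=(\gamma-\chi)R+\frac{u_\rY+Ru_\rO}{U},\qquad R(0)=0 .
\]
Replacing $u_s$ by $\vartheta T_s$ turns the right-hand side into
\[
Q(R)=\vartheta c_{\rO\rY}R^2-2a(\vartheta)R+\vartheta c_{\rY\rO}.
\]

In (a), we have $a(\vartheta)<\vartheta c_\star$, by \eqref{factor} if $\delta>0$ and because $\chi\leq\frac12$ otherwise. Hence $Q>0$ on $[0,\infty)$ and $\ell=\int_0^\infty\mathrm dr/Q(r)<\infty$. If $R'\geq Q(R)$ on $[0,\ell]$, then $\int_0^{R(\ell)}\mathrm dr/Q(r)\geq\ell$, which is impossible.

In (b), we have $R'\leq Q(R)$. Let $(\tilde U,\tilde W)$ solve the linear equation with parameter $\vartheta$, started from $(U_0,0)$. As long as $\tilde U>0$, the ratio $\tilde R=\tilde W/\tilde U$ solves $\tilde R'=Q(\tilde R)$, so $R\leq\tilde R$. Therefore
\[
(\log U)'\geq\chi-\vartheta(c_{\rO\rO}+c_{\rO\rY}R)\geq\chi-\vartheta(c_{\rO\rO}+c_{\rO\rY}\tilde R)=(\log\tilde U)' .\qedhere
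\]
\end{proof}

\subsection{Proof of Theorem \ref{thm-loc}}

\paragraph{Upper bounds.}
Let $\vartheta$ and $\ell$ be as in Lemma \ref{lem-window}(a), and let $\theta>\vartheta$. Suppose that $M(\beta,0)=0$. Then $\mu^+\to\mathbf0$ and $V(\ell)\to0$ as $B\searrow0$, while $U_0>0$ for $B>0$. By Lemma \ref{lem-lin}, $u_s\geq\vartheta T_s$ on $[0,\ell]$ for small $B>0$. This contradicts Lemma \ref{lem-window}(a). Hence $\theta_c=0$ for $\delta\leq0$, and $\theta_c\leq1/\nu$ for $\delta>0$.

Next, \eqref{Z} gives $\varphi(\beta,0)\geq m\beta$. If $M(\beta,0)=0$, then $\varphi(\beta,0)=\log q-m\log(1-\theta)$ by \eqref{phi}. Since $\e^\beta(1-\theta)=1+(q-1)\theta$, this forces $(1+(q-1)\theta)^m\leq q$. The upper bound in \eqref{bounds} follows.

\paragraph{Lower bounds.}
Let $\delta>0$ and $B=0$. Suppose that $q\theta\leq1/\nu$, or that $q\leq2$ and $\theta\leq1/\nu$. Then $u_s\leq T_s/\nu$ by Lemma \ref{lem-lin}. If $U_0>0$, then Lemma \ref{lem-window}(b) with $\vartheta=1/\nu$ gives $U(x)\geq U_0\e^{x/2}$ for all $x$. Since $U$ is bounded, we conclude that $U_0=0$.

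\paragraph{Small $\delta$.}
Let $B=0$ and $\theta=1/\nu$, and suppose that $U_0>0$. In this paragraph, constants are uniform in $\delta\in(0,1]$. Here $a=\theta c_\star>0$, and $(a,-\theta c_{\rO\rY})\bA_\theta=0$. By \eqref{ode},
\[
\frac{\mathrm d}{\mathrm dx}\Big[\e^{-x/2}(aU-\theta c_{\rO\rY}W)\Big]=-\e^{-x/2}(aN_\rO+\theta c_{\rO\rY}N_\rY).
\]
The bracket is positive at $0$, and tends to $0$ at infinity because $\gamma<\frac12$. Thus
\begin{equation}\label{positive}
\int_0^\infty\e^{-x/2}N_s(x)\dd x>0\qquad\text{for some }s\in\{\rO,\rY\}.
\end{equation}

By \eqref{ode0} and the bound $u_\rO\leq q\theta T_\rO$, we have $V'\geq rV$ with $r=\gamma-q\theta c_{\rO\rY}<\frac12$. As $\delta\searrow0$, we have $\theta\to0$ and $r\to\frac12$. For small $\delta$, there is therefore an $L>0$ with $c_{\rY\rO}\theta V(L)=2$.

For $x\leq L$, Lemma \ref{lem-lin} gives $N_s(x)\leq C\e^{-2r(L-x)}$. For $x\geq L$, we use that $c_{\rY\rO}$ is the smallest of the $c_{st}$ to get $N_s(x)\leq1-c_{\rY\rO}\theta V(x)\leq-\e^{r(x-L)}$. Hence, for both $s$,
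\[
\e^{L/2}\int_0^\infty\e^{-x/2}N_s(x)\dd x\leq\frac{C}{2r-1/2}-\frac1{1/2-r}.
\]
This is negative for small $\delta$, contradicting \eqref{positive}. So $M(\beta,0)=0$ at $\theta=1/\nu$. \qed

\section{Critical behavior of the magnetization}\label{sec-crit}

In this section, we prove Theorem \ref{thm-crit}. Throughout, $\delta>0$, $B=0$ and $\theta=\theta_c+\varepsilon$ with $\varepsilon>0$ small. By Theorem \ref{thm-loc}, $0<\theta_c<1$. By \eqref{MU} and Theorem \ref{thm-main}, $U_0\asymp M(\beta,0)$ is positive and tends to $0$ with $\varepsilon$. We use the $\ell^1$-norm on $\mathbb R^2$, so that $|X|=V$.

\subsection{Strategy of proof: Two formulas for the excess free energy}

Let $f(\theta)=\psi(\theta,0)-\log q$, so that $f(\theta_c)=0$. By Proposition \ref{prop-boundary} and \eqref{add},
\begin{equation}\label{f}
f(\theta)=\sum_{j=2}^m\E\Big[K\Big(\bigoplus_{i<j}\theta y_i,\ y_j\Big)\Big]\asymp U_0^2 .
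\end{equation}
Here we used that the $y_j$ are i.i.d.\ with mean $\chi U_0$, and that $K(y,y')\asymp yy'$. On the other hand, \eqref{deriv} gives $f'(\theta)\asymp\int_0^\infty\e^{-x}u_\rY U\dd x$. By \eqref{MU} and Lemma \ref{lem-lin}, for every $L\geq0$,
\begin{equation}\label{fprime}
c\,\e^{-L}U(L)^2\leq f'(\theta)\leq C\int_0^L\e^{-x}V(x)^2\dd x+C\e^{-L}.
\end{equation}
We shall express these bounds in terms of $U_0$, and so obtain differential inequalities for $f$.

By \eqref{ode0} and \eqref{MU}, $W'\geq cV\geq c(U_0+W)$. Hence $V(x)\geq U_0\e^{cx}$ and $\int_0^xV\leq CV(x)$. Applying the second bound twice gives
\begin{equation}\label{intV}
\int_0^x(1+x-z)V(z)\dd z\leq CV(x).
\end{equation}
Let $\eta\in(0,1)$ be a small constant, chosen below. When $\varepsilon$ is so small that $U_0<\eta$, define $L$ by $V(L)=\eta$. Then $L\leq C\log(1/U_0)$.

Finally, let $\hat X(x)=\e^{-x/2}X(x)$. Variation of constants in \eqref{ode}, together with Lemma \ref{lem-lin}, gives
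\begin{equation}\label{duhamel}
\big|\hat X(x)-\e^{x\bA_\theta}X(0)\big|\leq C\int_0^x\big\|\e^{(x-z)\bA_\theta}\big\|\,V(z)\,|\hat X(z)|\dd z .
\end{equation}

\subsection{Proof of Theorem \ref{thm-crit}(a): The power law}

Let $\theta_c<1/\nu$ and $\lambda=\sqrt{\Delta(\theta)}$. For small $\varepsilon$, $\lambda$ is bounded away from $0$ and $\|\e^{x\bA_\theta}\|\leq C\e^{\lambda x}$. Put $D=\sup_{x\leq L}\e^{-\lambda x}|\hat X(x)|$. By \eqref{intV}, the right-hand side of \eqref{duhamel} is at most $C\eta D\e^{\lambda x}$ for $x\leq L$. For small $\eta$, this gives $D\leq CU_0$. Since $a\geq\lambda$, \eqref{g} gives $g_\theta(x)\geq\e^{\lambda x}$. After decreasing $\eta$ and then fixing it, we obtain
\[
\tfrac12U_0\e^{(1/2+\lambda)x}\leq U(x)\leq V(x)\leq CU_0\e^{(1/2+\lambda)x}\qquad(0\leq x\leq L).
\]
In particular, $U(L)\asymp1$ and $U_0^2\asymp\e^{-(1+2\lambda)L}$. Both bounds in \eqref{fprime} are thus of order $\e^{-L}$. By \eqref{f},
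\begin{equation}\label{power}
f'(\theta)\asymp f(\theta)^{\varrho(\theta)},\qquad\varrho(\theta)=\frac1{1+2\sqrt{\Delta(\theta)}} .
\end{equation}

Near $\theta_c$ we have $\varrho\leq\bar\varrho$ for some $\bar\varrho<1$. Integrating $f'\geq cf^{\bar\varrho}$ shows that $f\geq c\varepsilon^{1/(1-\bar\varrho)}$. Since $\varrho(\theta)-\varrho(\theta_c)=O(\varepsilon)$, it follows that $f^{\varrho(\theta)-\varrho(\theta_c)}\to1$. We may therefore replace $\varrho(\theta)$ by $\varrho(\theta_c)$ in \eqref{power}. Integration gives $f^{1-\varrho(\theta_c)}\asymp\varepsilon$. Finally, $M\asymp\sqrt f$ and $1/(2-2\varrho(\theta_c))=\kappa$. \qed

\subsection{Proof of Theorem \ref{thm-crit}(b): The essential singularity}

Let $\theta_c=1/\nu$. By \eqref{factor}, $\Delta(\theta)=-\omega^2$ with $\omega^2=(2\chi-1)c_\star\varepsilon\,(1+O(\varepsilon))$. Put $\ell=\pi/\omega$, so that
\[
\ell/2=A_\star/\sqrt\varepsilon+O(\sqrt\varepsilon).
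\]
Since $\e^{x\bA_\theta}=\cos(\omega x)I+\omega^{-1}\sin(\omega x)\bA_\theta$, there is a constant $C_0\geq1$ such that
\begin{equation}\label{rot}
\|\e^{x\bA_\theta}\|\leq C_0\big(1+\min\{x,|\ell-x|\}\big)\quad(x\geq0),\qquad\e^{\ell\bA_\theta}=-I .
\end{equation}

\paragraph{The lower bound.}
Suppose that $|\hat X(z)|\leq2C_0U_0(1+\ell-z)$ on $[0,x]$, for some $x\leq\ell$. Since $V=\e^{z/2}|\hat X|$, the right-hand side of \eqref{duhamel} is then at most
\[
CU_0^2\int_0^\ell(1+\ell-z)^3\e^{z/2}\dd z\leq C_1U_0^2\e^{\ell/2}.
\]
Assume that $C_1U_0\e^{\ell/2}\leq\frac12$. Then this error is at most $U_0/2$, and by \eqref{rot} the supposed bound holds strictly at $x$. By continuity, it holds on all of $[0,\ell]$. At $x=\ell$, \eqref{duhamel} now gives $\e^{-\ell/2}U(\ell)\leq-U_0/2<0$, which is impossible. Hence $U_0\geq c\,\e^{-\ell/2}$.

\paragraph{The upper bound for general $q$.}
By \eqref{intV}, \eqref{duhamel} and \eqref{rot}, for $x\leq L$,
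\[
\sup_{z\leq x}|\hat X(z)|\leq C_0(1+x)U_0+C\eta\sup_{z\leq x}|\hat X(z)| .
\]
Fix $\eta$ so that $C\eta\leq\frac12$. Then $\e^{-x}V(x)^2\leq C(1+x)^2U_0^2$ on $[0,L]$. Taking $x=L$ also gives $\e^{-L}\leq C(1+L)^2U_0^2$. By \eqref{f}, \eqref{fprime} and the bound $L\leq C\log(1/U_0)$,
\[
f'\leq CU_0^2(1+L)^3\leq Cf\log^3(1/f).
\]
Thus $(\log(1/f))^{-2}$ has a bounded derivative, and it tends to $0$ as $\theta\searrow\theta_c$. It is therefore at most $C\varepsilon$. Since $M\asymp\sqrt f$, we obtain $M(\beta,0)\leq\e^{-c/\sqrt\varepsilon}$.

\paragraph{The upper bound for $q\leq2$.}
By Lemma \ref{lem-lin}, Lemma \ref{lem-window}(b) applies with $\vartheta=\theta$. Let $x_0=\ell-2/a$. As $\varepsilon\searrow0$,
\[
g_\theta(x_0)=-\cos(2\omega/a)+\frac a\omega\sin(2\omega/a)\to1 .
\]
The zeros of $g_\theta$ are simple and spaced by $\ell$. Since $g_\theta$ is positive at $0$ and at $x_0<\ell$, it has no zero in between. Hence $1/\chi\geq U(x_0)\geq cU_0\e^{\ell/2}$, which matches the lower bound. \qed

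\begin{thebibliography}{99}\small
\bibitem{BCD} M.~Bauer, S.~Coulomb and S.~N.~Dorogovtsev. Phase transition with the Berezinskii--Kosterlitz--Thouless singularity in the Ising model on a growing network. \emph{Phys. Rev. Lett.} 94 (2005).
\bibitem{BBC} F.~Bencs, M.~Borb\'enyi and P.~Csikv\'ari. Random cluster model on regular graphs. \emph{Comm. Math. Phys.} 399 (2023).
\bibitem{BN} H.~Berestycki and L.~Nirenberg. On the method of moving planes and the sliding method. \emph{Bol. Soc. Brasil. Mat.} 22 (1991).
\bibitem{BBCS} N.~Berger, C.~Borgs, J.~T.~Chayes and A.~Saberi. Asymptotic behavior and distributional limits of preferential attachment graphs. \emph{Ann. Probab.} 42 (2014).
\bibitem{BGJ} B.~Bollob\'as, G.~Grimmett and S.~Janson. The random-cluster model on the complete graph. \emph{Probab. Theory Related Fields} 104 (1996).
\bibitem{BJR} B.~Bollob\'as, S.~Janson and O.~Riordan. The phase transition in inhomogeneous random graphs. \emph{Random Structures Algorithms} 31 (2007).
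\bibitem{CH} V.~H.~Can and R.~van der Hofstad. Random cluster models on random graphs. Preprint (2025).
\bibitem{DM} A.~Dembo and A.~Montanari. Ising models on locally tree-like graphs. \emph{Ann. Appl. Probab.} 20 (2010).
\bibitem{DMSS} A.~Dembo, A.~Montanari, A.~Sly and N.~Sun. The replica symmetric solution for Potts models on $d$-regular graphs. \emph{Comm. Math. Phys.} 327 (2014).
\bibitem{DMS} A.~Dembo, A.~Montanari and N.~Sun. Factor models on locally tree-like graphs. \emph{Ann. Probab.} 41 (2013).
\bibitem{DGM} S.~N.~Dorogovtsev, A.~V.~Goltsev and J.~F.~F.~Mendes. Potts model on complex networks. \emph{Eur. Phys. J. B} 38 (2004).
\bibitem{EMO} M.~Eckhoff, P.~M\"orters and M.~Ortgiese. Near critical preferential attachment networks have small giant components. \emph{J. Stat. Phys.} 173 (2018).
\bibitem{GHHR} A.~Garavaglia, R.~S.~Hazra, R.~van der Hofstad and R.~Ray. Universality of the local limit of preferential attachment models. Preprint (2022).
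\bibitem{GGHJM} C.~Giardin\`a, C.~Giberti, R.~van der Hofstad, G.~Janssen and N.~Maitra. Annealed Potts models on rank-1 inhomogeneous random graphs. Preprint (2025).
\bibitem{Gri} G.~Grimmett. \emph{The Random-Cluster Model.} Springer (2006).
\bibitem{HHR} R.~S.~Hazra, R.~van der Hofstad and R.~Ray. Percolation on preferential attachment models. arXiv:2312.14085.
\bibitem{Hof} R.~van der Hofstad. \emph{Random Graphs and Complex Networks, Volume 2.} Cambridge University Press (2024).
\bibitem{HR} R.~van der Hofstad and R.~Ray. Ising model on preferential attachment models. Preprint (2025). See also R.~Ray, \emph{Stochastic processes on preferential attachment models}, arXiv:2411.14111.
\bibitem{HZ} R.~van der Hofstad and H.~Zhu. Logarithmic typical distances in preferential attachment models. Preprint (2025).
\bibitem{JMM} J.~Jorritsma, P.~Maillard and P.~M\"orters. The critical percolation window in growing random graphs. arXiv:2512.18937.
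\bibitem{KDM} E.~Khajeh, S.~N.~Dorogovtsev and J.~F.~F.~Mendes. Berezinskii--Kosterlitz--Thouless-like transition in the Potts model on an inhomogeneous annealed network. \emph{Phys. Rev. E} 75 (2007).
\bibitem{Koe} F.~Koehler. Fast convergence of belief propagation to global optima: beyond correlation decay. \emph{Adv. Neural Inf. Process. Syst.} 32 (2019).
\bibitem{KRU} S.~Kudekar, T.~Richardson and R.~Urbanke. Threshold saturation via spatial coupling: why convolutional LDPC ensembles perform so well over the BEC. \emph{IEEE Trans. Inform. Theory} 57 (2011).
\bibitem{KYMP} S.~Kumar, A.~J.~Young, N.~Macris and H.~D.~Pfister. Threshold saturation for spatially coupled LDPC and LDGM codes on BMS channels. \emph{IEEE Trans. Inform. Theory} 60 (2014).
\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process.} Cambridge University Press (2017).
\bibitem{Rio} O.~Riordan. The small giant component in scale-free random graphs. \emph{Combin. Probab. Comput.} 14 (2005).
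\bibitem{Saa} W.~van Saarloos. Front propagation into unstable states. \emph{Phys. Rep.} 386 (2003).
\end{thebibliography}

\end{document}
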